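# Quantum key distribution with an untrusted receiver at any loss and noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detector-device-independent quantum key distribution (ddiQKD) was meant to remove detector side channels without a second light source. It was later found to fail against bright light and against detectors that signal through their clicks. Here we give a $d$-mode version that is composably secure against general attacks at finite key length, even if the eavesdropper built the whole receiver. At overall transmittance $\eta$ and symbol error rate $Q$, it yields $\eta(1-Q)\log_2 d-h(\eta)-O(\eta)$ secret bits per emitted photon, where $h$ is the binary entropy. Any loss and any error rate below one can thus be tolerated if $d$ is large enough. An explicit attack shows that this rate is optimal, to within a constant number of bits per detection, among single-photon protocols with shared bases and announced detections.

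---

Quantum key distribution (QKD) lets Alice and Bob grow a secret key over a channel controlled by an adversary, Eve [1]. Its security proofs rely on models of the devices, and blinding attacks have shown that Eve can drive a single-photon detector far outside its model [2]. Measurement-device-independent QKD (mdiQKD) [3] and twin-field QKD [4] solve this problem, but both need a trusted source at each end and interference between the two.

Lim *et al.* [5], and independently González *et al.* [6], proposed to obtain the same protection with one photon. In their scheme, ddiQKD, Bob passes Alice's photon through trusted linear optics to untrusted detectors. Reference [5] gave an asymptotic key fraction proportional to $1-2h(Q)$ and left the finite-key bound open. The claimed protection does not hold in general. Qi showed that a malicious detector can leak the key by choosing which detections to report [7], and Sajeed *et al.* gave attacks with bright light [8]. The revised analysis of Boaron *et al.* restricts either the light entering Bob's device or Eve's relation to the detectors [9].

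One may instead treat the whole receiver as a black box [10], but loss then becomes the obstacle. Monogamy games give security against general attacks for a lossless receiver [11,12]. With two measurement settings no key is possible at efficiency $\eta\le1/2$ [13], and recent protocols essentially reach this limit [14,15]. Protocols with more bases have been studied numerically under collective attacks [15]. A recent finite-key framework requires that the announcements not depend on the device's memory [16], and discarding no-click events is known to invalidate some earlier arguments [17]. The closest result to ours is that of Ioannou *et al.* [18], who obtain a key at any $\eta>0$ against collective attacks, with only a partly characterized source. Their protocols need $N>1/\eta$ settings and keep at most a fraction $2/N$ of the detections, so they yield fewer than $2\eta^2$ bits per photon.

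Here we show that the architecture of ddiQKD can be made secure at any loss by spreading the photon over more modes; see Table I. The scheme has four properties: (1) Bob needs only phase modulators, beam splitters and detectors, none of them trusted; (2) it has an explicit finite-key bound against general attacks, including bright light and covert signalling; (3) for every $\eta>0$ and $Q<1$, a suitable $d$ gives at least one secret bit per detection; and (4) its rate nearly meets an upper bound that we also prove. To our knowledge, no earlier protocol combines (1) and (2) at arbitrary loss. The costs are a number of modes of order at least $1/\eta$, which the upper bound shows to be necessary for this type of protocol, and a pre-shared seed, which the protocol regenerates.

Several ingredients are known. High dimension helps to close the detection loophole [19], secret bases can be recycled [20], and states with random phases appear in round-robin QKD [21] and in cloning games [22]. The main new tool is the uncertainty relation in Eq. (3).

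| Scheme | Bob's receiver | Attacks | Efficiency | Key per photon at small $\eta$ |
|---|---|---|---|---|
| ddiQKD [5,9] | trusted optics | restricted input or detectors | any | $\propto\eta$ |
| One-sided device-independent [14] | black box | general | $\eta>1/2$ | $0$ |
| Receiver-device-independent [18] | black box | collective | any | $<2\eta^2$ |
| This work | black box | general | any | $\ge2\eta$ if $d\ge512/\eta$ |

*TABLE I. Noiseless performance of schemes with no light source in the receiver. For the entanglement-based scheme of Ref. [14], $\eta$ is the efficiency on the untrusted side.*

The protocol has integer parameters $m\ge1$, $n\ge k\ge2$, $p\ge2$ and $t\ge1$. We set $d=2^m$ and take logarithms in base 2. In round $i=1,\dots,n$, Alice draws a uniform symbol $x_i\in\{0,1\}^m$ and sends one photon in the state

$$
|\phi_{i,x_i}\rangle=\frac1{\sqrt d}\sum_{j\in\{0,1\}^m}\theta_{ij}\,(-1)^{x_i\cdot j}\,|j\rangle,\qquad \theta_{ij}\in\{\pm1,\pm\mathrm i\},\tag{1}
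$$

where $j$ labels the optical modes. For $d=2$ these are the four states of Ref. [5]. An honest receiver applies the phase $\theta_{ij}^*$ to mode $j$, followed by a Hadamard network of $m$ layers of 50/50 beam splitters. The photon then leaves by port $x_i$.

The phases come from a uniform secret seed $S$ of $r=2pk\lceil\log(nd)\rceil$ bits, shared in advance. The seed specifies a polynomial of degree less than $2pk$ over the field with $2^{\lceil\log(nd)\rceil}$ elements. Each pair $(i,j)$ is assigned its own field element, and two bits of the polynomial's value there select $\theta_{ij}$. Any $2pk$ phases are therefore independent and uniform.

Nothing is announced until the receiver has delivered its complete classical record $y$. Alice and Bob then reconcile their data by a deterministic public exchange, which may be interactive. Unless it aborts, its transcript determines a set $T$ of $k$ rounds, and Bob obtains an estimate $\hat x$ of Alice's string $x_T$. Only two features of this exchange enter the security proof. There are at most $2^\lambda$ non-aborting transcripts, *counting Bob's announcement of his clicks*. Moreover, for each $y$, the pair $(T,\hat x)$ lies in a list $\mathcal L(y)$ of at most $V$ entries, whatever Alice sends. Explicit exchanges are given below.

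Alice next sends a $t$-bit two-universal hash of $x_T$, and they abort if it differs from that of $\hat x$. Otherwise they apply the same random binary Toeplitz matrix to $(S,x_T)$ and $(S,\hat x)$ to obtain $r+\ell$ bits. Of these, $r$ replace the seed and $\ell$ are the net key.

For the security analysis we trust Alice's source, the random number generators, the classical computers and the authentication. As in device-independent QKD, nothing may leave the laboratories except Alice's pulses and the prescribed messages. The receiver is otherwise arbitrary. It may know $S$ from the start, share entanglement with Eve, accept any state of light from her, and measure all rounds jointly. We call the protocol $\varepsilon$-secure if its final state is within trace distance $\varepsilon$ of an ideal one. In the ideal state, whenever the protocol accepts, both $(r+\ell)$-bit outputs are replaced by one uniform string independent of all that Eve holds.

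Define

$$
\alpha=\frac{2p}{p+1},\qquad \delta=\frac{\alpha-1}{2\alpha}=\frac{p-1}{4p},\qquad Z=\frac{p}{(1-d^{-1/p})^{p}}.\tag{2}
$$

Let $\tau$ be Eve's state before the announcements. Let $\rho_{s,T,x}$ be her subnormalized state, given $S=s$, on the event that $x_T=x$ and $(T,x)\in\mathcal L(y)$. Security will follow from the relation

$$
\Gamma:=\mathbb E_s\sum_{T,x}\big\|\tau^{-\delta}\rho_{s,T,x}\tau^{-\delta}\big\|_\alpha^\alpha
\le\left[\frac{V}{d^{k}}\left(\binom nk Z^k\right)^{\frac2{p-1}}\right]^{\alpha-1}.\tag{3}
$$

Here $\|\cdot\|_\alpha$ is the Schatten norm, and inverses are taken on supports. In words, if the receiver can place $k$ symbols of its choice on a short list, their Rényi entropy given Eve is nearly maximal.

A bound on the probability that the receiver and Eve both guess $x_T$, as in Ref. [11], cannot give this. Suppose that each holds one photon of a pair of rounds, measures it once the bases are known, and bets that the two symbols are equal. Both are right with probability $1/d$, so that method certifies at most $m/2$ bits per symbol. This example is modelled on Feige's counterexample to parallel repetition [23].

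To prove Eq. (3), we first pass to an entanglement-based picture. In each round Alice keeps half $A_i$ of a maximally entangled pair and later measures it in the complex conjugate of the basis (1). Eve acts without information on $S$, and the receiver cannot signal to her. Her attack therefore produces a state $|\psi\rangle_{A_1\dots A_nBE}$ that is independent of $S$, where $B$ is everything inside the receiver. We may take $|\psi\rangle$ pure. The record $y$ is the outcome of an $S$-dependent measurement on $B$. We take $B$ and $E$ finite-dimensional. Our bound does not involve their dimensions and the final states depend continuously on $|\psi\rangle$, so the general case follows by truncating $|\psi\rangle$.

Fix $T$ and expand $|\psi\rangle=\sum_{\mathbf j}|\mathbf j\rangle_{A_T}|\psi_{\mathbf j}\rangle$, with $\mathbf j=(j_i)_{i\in T}$. Write $|\psi_{\mathbf j}\rangle$ as a matrix $M_{\mathbf j}$ with rows indexed by $A_{T^c}B$ and columns by $E$. From now on we transpose all of Eve's states, which changes no norm. The marginals on $A_{T^c}B$ and on $E$ are then

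$$
\sigma=\sum_{\mathbf j}M_{\mathbf j}M_{\mathbf j}^\dagger,\qquad \tau=\sum_{\mathbf j}M_{\mathbf j}^\dagger M_{\mathbf j}.\tag{4}
$$

Let $P_{s,T,x}$ be the sum of the receiver's POVM elements over all $y$ with $(T,x)\in\mathcal L(y)$. It acts on $B$ alone and satisfies $0\le P_{s,T,x}\le\mathbb 1$ and $\sum_{T,x}P_{s,T,x}\le V\mathbb 1$. Suppressing subscripts, we have

$$
\rho_{s,T,x}=M^\dagger PM,\qquad M=d^{-k/2}\sum_{\mathbf j}\Big(\prod_{i\in T}\theta_{ij_i}(-1)^{x_i\cdot j_i}\Big)M_{\mathbf j}.\tag{5}
$$

Second, we separate the unknown measurement from the state. Put $N=\sigma^{-\delta}M\tau^{-\delta}$. Since $1/(2\alpha)=\delta+1/(2p)$, Hölder's inequality gives

$$
\|\tau^{-\delta}M^\dagger PM\tau^{-\delta}\|_\alpha=\|P^{1/2}\sigma^\delta N\|_{2\alpha}^2\le\|P^{1/2}\sigma^\delta\|_{1/\delta}^2\,\|N\|_{2p}^2 .
$$

The Araki–Lieb–Thirring inequality states that $\operatorname{tr}(YXY)^b\le\operatorname{tr}(Y^bX^bY^b)$ for $X,Y\ge0$ and $b\ge1$ [24]. With $b=1/(2\delta)$ it yields $\|P^{1/2}\sigma^\delta\|_{1/\delta}^{1/\delta}\le\operatorname{tr}(P^b\sigma)\le\operatorname{tr}(P\sigma)$. Because $2\alpha\delta=\alpha-1$ and $\alpha/p=2-\alpha$, each term of $\Gamma$ is at most $[\operatorname{tr}(P\sigma)]^{\alpha-1}[\|N\|_{2p}^{2p}]^{2-\alpha}$. The marginal of $\sigma$ on $B$ is the same for every $T$, so $\sum_{T,x}\operatorname{tr}(P\sigma)\le V$. Hölder's inequality over $(s,T,x)$ now gives

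$$
\Gamma\le V^{\alpha-1}\Big(\sum_{T,x}\mathbb E_s\|N\|_{2p}^{2p}\Big)^{2-\alpha}.\tag{6}
$$

The sum has $\binom nkd^k$ terms, and $2-\alpha=2(\alpha-1)/(p-1)$. Equation (3) thus reduces to the moment bound

$$
\mathbb E_s\|N\|_{2p}^{2p}\le\big(Z\,d^{-(p+1)/2}\big)^k\tag{7}
$$

for each $T$ and $x$. In proving it we absorb the signs $(-1)^{x_i\cdot j_i}$ into $M_{\mathbf j}$, which preserves Eq. (4).

Third, we replace the phases by Gaussian variables. The quantity $\|N\|_{2p}^{2p}=\operatorname{tr}(NN^\dagger)^p$ has degree $2pk$ in the phases and their conjugates, so we may treat them as fully independent. Write each as $e^{-\mathrm i\pi/4}(\epsilon+\mathrm i\epsilon')/\sqrt2$ with independent uniform signs $\epsilon,\epsilon'$. The matrix $N$ is affine in each sign.

Heinävaara proved that if $X,Y$ are Hermitian and a smooth function $f$ has a non-negative derivative of some even order, then so does $u\mapsto\operatorname{tr}f(X+uY)$ [25]. Apply this to $f(u)=u^{2p}$ and to the Hermitian dilation $\left(\begin{smallmatrix}0&N\\N^\dagger&0\end{smallmatrix}\right)$. It shows that $\|N\|_{2p}^{2p}$, as a polynomial in any one sign, has non-negative even coefficients. A standard real Gaussian has vanishing odd moments and even moments of at least 1. Replacing the signs by such Gaussians, one at a time, therefore cannot decrease the expectation. The phases become independent standard complex Gaussians.

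We expand the Gaussian moment in pairings, as is done for noncommutative Khintchine inequalities [26]. Place the $2p$ factors of $\operatorname{tr}(NN^\dagger)^p$ at positions $a=1,\dots,2p$ on a circle, and call the link from $a$ to $a+1$ bond $a$. For odd $a$ set $M^{(a)}_{\mathbf j}=M_{\mathbf j}$ and $\omega_a=\tau$. For even $a$ set $M^{(a)}_{\mathbf j}=M_{\mathbf j}^\dagger$ and $\omega_a=\sigma$. We restrict to the supports of $\sigma$ and $\tau$, and Eq. (4) reads

$$
\sum_{\mathbf j}M_{\mathbf j}^{(a)}M_{\mathbf j}^{(a)\dagger}=\omega_{a-1}.\tag{8}
$$

A pairing is a set of $p$ chords matching the odd positions to the even ones. Given one pairing per round, $\boldsymbol\pi=(\pi_i)_{i\in T}$, define for $z\in\mathbb C^{2p}$

$$
F_{\boldsymbol\pi}(z)=\sum_{\mathbf j^1,\dots,\mathbf j^{2p}}\operatorname{tr}\Big[M^{(1)}_{\mathbf j^1}\omega_1^{-z_1}\cdots M^{(2p)}_{\mathbf j^{2p}}\omega_{2p}^{-z_{2p}}\Big],
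$$

where the sum is restricted to $j_i^a=j_i^{a'}$ for every chord $\{a,a'\}\in\pi_i$. By Wick's theorem,

$$
\mathbb E_s\|N\|_{2p}^{2p}\le d^{-pk}\sum_{\boldsymbol\pi}|F_{\boldsymbol\pi}(2\delta,\dots,2\delta)|.\tag{9}
$$

Fourth, we bound each term by cutting the circle in half. For $c=1,\dots,p$, let $z^{(c)}$ be the real vector that equals 0 on the opposite bonds $c$ and $c+p$, and $1/2$ elsewhere. Take any $z$ with real part $z^{(c)}$. Let $G$ be the product of the factors $M^{(a)}_{\mathbf j^a}\omega_a^{-z_a}$ for $a=c+1,\dots,c+p$, and $G'$ the product over the other half in cyclic order.

Sum $GG^\dagger$ freely over its indices, starting from the innermost one. The last weight in $G$ is unitary and drops out. By Eq. (8), each summation then produces an $\omega_a$ that cancels the adjacent weights $\omega_a^{-z_a}$ and $\omega_a^{-\bar z_a}$, until only $\omega_c$ remains. Hence $\sum\|G\|_2^2=1$, and likewise $\sum\|G'\|_2^2=1$.

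Suppose that, over all $k$ pairings, $u$ chords lie within the first half and $u'$ within the second. Let $\mu$ collect the mode labels of the chords that join the halves. Then $F_{\boldsymbol\pi}(z)=\sum_\mu\operatorname{tr}(\tilde G_\mu\tilde G'_\mu)$, where $\tilde G_\mu$ is a sum of $d^u$ of the matrices $G$, and different $\mu$ involve disjoint sets of index values. The Cauchy–Schwarz inequality gives $\sum_\mu\|\tilde G_\mu\|_2^2\le d^u$ and $\sum_\mu\|\tilde G'_\mu\|_2^2\le d^{u'}$, and then

$$
|F_{\boldsymbol\pi}(z)|\le d^{(u+u')/2}.\tag{10}
$$

The function $F_{\boldsymbol\pi}$ is a finite sum of exponentials of real linear forms in $z$. By Hadamard's three-lines theorem, $\log\sup_{\operatorname{Im}z}|F_{\boldsymbol\pi}(z)|$ is convex in $\operatorname{Re}z$. The average of the $p$ vectors $z^{(c)}$ is exactly $(2\delta,\dots,2\delta)$, so there we may take the geometric mean of the bounds (10). A chord $e$ whose shorter arc contains $|e|\le p$ bonds joins the two halves for exactly $|e|$ of the $p$ cuts. It therefore contributes a factor $d^{(1-|e|/p)/2}$. With $q=d^{-1/p}$, this gives

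$$
|F_{\boldsymbol\pi}(2\delta,\dots,2\delta)|\le\prod_{i\in T}d^{(p-1)/2}q^{w(\pi_i)},\qquad w(\pi)=\sum_{e\in\pi}\frac{|e|-1}2 .\tag{11}
$$

This bound factorizes over the rounds, although Eve's attack need not.

It remains to show that $\sum_\pi q^{w(\pi)}\le Z$. We use the inversion code of an affine permutation [27]. Unroll the circle onto the integers, drawing each chord along its shorter arc, and forwards from its odd end in case of a tie. The pairing becomes a bijection $\beta$ from the odd to the even integers, with $\beta(a+2p)=\beta(a)+2p$. The chords become intervals with endpoints $a$ and $\beta(a)$. For odd $a$, let $\gamma_a$ be the number of odd $a'>a$ with $\beta(a')<\beta(a)$.

Each such inverted pair of intervals overlaps. For any two overlapping intervals, exactly two of the four endpoints lie inside the other interval. An interval of length $|e|$ has $|e|-1$ interior integers, each an endpoint of exactly one other interval. Thus $w(\pi)$ is the number of overlapping pairs per period, and

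$$
w(\pi)\ge\gamma_1+\gamma_3+\dots+\gamma_{2p-1}.
$$

Moreover, $\beta(a)$ is the $(\gamma_a+1)$-th smallest element of $\{\beta(a'):a'\ge a\}$. Applying this to $a,a+2,\dots$ in turn shows that the periodic sequence $\gamma$ fixes the relative order of all values of $\beta$. It therefore fixes $\beta$ up to a translation, and $\beta(1)$ has only $p$ possible values. Summing $p$ geometric series gives $\sum_\pi q^{w(\pi)}\le p(1-q)^{-p}=Z$. With Eqs. (9) and (11), this proves Eq. (7) and hence Eq. (3).

Finally, we apply Dupuis's privacy amplification theorem [28]. Let $\rho_u$ be positive operators supported within the support of a state $\omega$. Let $f$ be a random function to $b$ bits under which distinct inputs collide with probability exactly $2^{-b}$, as holds for Toeplitz matrices. For $1<\alpha\le2$ and $\delta=(\alpha-1)/(2\alpha)$, the theorem gives

$$
\frac12\,\mathbb E_f\sum_{K}\Big\|\sum_{u:f(u)=K}\rho_u-2^{-b}\sum_u\rho_u\Big\|_1\le\Big[2^{b(\alpha-1)}\sum_u\|\omega^{-\delta}\rho_u\omega^{-\delta}\|_\alpha^\alpha\Big]^{1/\alpha}.\tag{12}
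$$

Both sides are homogeneous, so the $\rho_u$ need not be normalized.

The protocol accepts with $\hat x\ne x_T$ with probability at most $2^{-t}$, and this event adds at most $2^{-t}$ to $\varepsilon$. Consider the event that it accepts with $\hat x=x_T$, and fix the verification hash function. Let $C$ be the transcript together with the verification tag, which takes at most $2^{\lambda+t}$ values. Let $\rho_{s,x,C}$ be Eve's subnormalized state on this event, given $s$, with $x_T=x$ and transcript $C$.

The event implies $(T,x)\in\mathcal L(y)$. The states $\rho_{s,x,C}$ whose transcript selects $T$ therefore sum to at most $\rho_{s,T,x}$. We use Eq. (12) with $u=(s,x)$, $b=r+\ell$ and $\rho_u=2^{-r}\sum_C\rho_{s,x,C}\otimes|C\rangle\langle C|$. For $\omega$ we take $\tau$ tensored with the uniform state of $C$. Since $X\mapsto\operatorname{tr}X^\alpha$ is monotone and superadditive on positive operators, the right-hand side is at most $[2^{(\ell+\lambda+t)(\alpha-1)}\Gamma]^{1/\alpha}$. The seed length has cancelled because $\tau$ does not depend on $s$.

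Inserting Eq. (3) and using $(\alpha-1)/\alpha\ge1/4$, we obtain the main result. *For every attack and every receiver, the protocol is $2^{1-t}$-secure provided that*

$$
\boxed{\;\ell\le k\log d-\lambda-\log V-\frac{2}{p-1}\Big[\log\binom nk+k\log Z\Big]-5t.\;}\tag{13}
$$

No separate parameter estimation is needed.

To find the asymptotic rate $R=\lim\ell/n$, consider an honest setup that clicks independently in each round with probability $\eta$. This includes both channel loss and detector efficiency. The symbol arrives intact with probability $v$ and is otherwise replaced by a uniform one, so that $Q=(1-v)(1-1/d)$. Bob announces his first $k_1=\lfloor\eta n-n^{2/3}\rfloor$ clicks, and aborts if he has fewer.

Correcting an error would cost about $m$ bits, so Alice and Bob instead locate the errors and discard them, as in amortized equality testing [29]. Let $J\in\{1,\dots,m,\infty\}$ be the first bit at which their symbols differ. At stage $b=1,\dots,m$, each announces a linear syndrome of the $b$-th bits of the surviving symbols. These bits differ independently with probability $q_b=\Pr[J=b\,|\,J\ge b]$. By linear source coding, syndromes of $h(q_b)+o(1)$ bits per survivor suffice for their sum to locate the differences. The corresponding rounds are dropped.

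By the chain rule, each party sends $\sum_b\Pr[J\ge b]\,h(q_b)=H(J)$ bits per click, up to $o(1)$. They abort if this budget is exceeded. Given an error, $J$ has mean at most 2 and hence entropy at most 2, so $H(J)\le h(Q)+2Q$.

The set $T$ consists of the first $k=\lfloor(1-Q)k_1-n^{2/3}\rfloor$ survivors, with an abort if there are too few. Bob sets $\hat x=y_T$, so $V=\binom{k_1}{k}$. Up to $o(n)$, we have $\lambda\le n[h(\eta)+2\eta H(J)]$ and $\log V=n\eta h(Q)$. The abort probability vanishes, and we take $t=\lceil\sqrt n\rceil$. Writing

$$
\eta'=\eta(1-Q),\qquad R_*=\eta'\log d-h(\eta),
$$

Eq. (13) gives

$$
R\ge R_*-\eta[3h(Q)+4Q]-\frac2{p-1}\big[h(\eta')+\eta'\log Z\big].\tag{14}
$$

For $m\ge2$, choose $p=m$, so that $Z=m2^m$. If $R_*>0$, then $h(\eta')\le h(\eta)+\eta h(Q)\le\eta'm+\eta$. It follows that

$$
R\ge R_*-\eta\Big[4+3h(Q)+\frac{6+2\log m}{m-1}\Big],\tag{15}
$$

which is trivially true if $R_*\le0$. The bracket is bounded by an absolute constant. For any $\eta>0$ and $Q<1$, the key per detection therefore grows as $(1-Q)\log d$. For $Q=0$ and $d\ge512/\eta$, the estimate $h(\eta)\le\eta\log(e/\eta)$ gives $R\ge2\eta$, as listed in Table I.

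The term $h(\eta)$ is the entropy of the click pattern, and we now show that it must be paid. Consider any protocol in which Alice sends $n$ photons of $d$ modes each over the channel above. The honest receiver measures each photon in a basis determined by an $r$-bit seed and by data that are eventually public. The set $D$ of clicks is then announced, and arbitrary two-way processing follows. We assume that the security error and the abort probability are at most $\varepsilon$, with $\varepsilon\to0$ and $\varepsilon r=o(n)$. Our attack is Qi's covert channel [7], implemented with the exponential-race sampling of Ref. [30].

Eve removes all loss and noise, so the receiver obtains the ideal outcomes $\xi_1,\dots,\xi_n$. She shares with it a random variable $W$ with three parts. The first is a set $U$ that contains each round independently with probability $v$. The second is a uniform replacement symbol for each round outside $U$. The third is an independent unit-mean exponential variable $\zeta_{D,u}$ for every set $D$ and every string $u$ of symbols on $D\cap U$.

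Put $P(D)=\eta^{|D|}(1-\eta)^{n-|D|}$. The receiver reports the set $D$ that minimizes $\zeta_{D,\xi_{D\cap U}}/P(D)$. It outputs $\xi_i$ on $D\cap U$ and the replacement symbols on the rest of $D$. Given $\xi$ and $U$, the competing ratios are independent exponentials with rates $P(D)$. The winner therefore has law $P$, and the winning ratio is a unit-mean exponential independent of the winner. Alice and Bob see exactly the honest statistics.

Once $D$ is announced, Eve orders the strings $u$ by increasing $\zeta_{D,u}$. Let $\nu$ be the rank of the true string. The variable of the true string has conditional mean $P(D)$. The variables of the other strings played no part in the selection, so each falls below it with probability at most $P(D)$. Hence

$$
\mathbb E[\nu\,|\,D,U]\le1+d^{|D\cap U|}P(D).
$$

Bob's record is a function of $(\nu,D,W)$, and a positive integer variable of mean $\bar\nu$ has entropy at most $\log(e\bar\nu)$. Thus

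$$
H(y_D|D,W)\le\log e+\mathbb E\log\big[1+d^{|D\cap U|}P(D)\big]\le n\max\{0,\eta v\log d-h(\eta)\}+O(\sqrt n).
$$

The last step holds because $\log[d^{|D\cap U|}P(D)]$ is a sum of $n$ independent bounded terms of mean $\eta v\log d-h(\eta)$.

The total output length $r+\ell$ is at most the mutual information of Alice and Bob conditioned on Eve, up to $O(\varepsilon(r+\ell)+1)$ [31]. That information is at most $r+H(y_D|D,W)$. Since $v\le1-Q$, *every such protocol that is secure with an untrusted receiver obeys*

$$
R\le\max\{0,R_*\}.\tag{16}
$$

Equations (15) and (16) determine the optimal rate to within a constant number of bits per detection, uniformly in $\eta$, $Q$ and $d$. In particular, $d>1/\eta$ is necessary. For $Q=0$ and fixed $\eta$, the choice $p=\lceil\sqrt m\rceil$ makes the last term of Eq. (14) vanish as $d\to\infty$. The optimal noiseless rate is then $\eta\log d-h(\eta)-o(1)$.

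Some limits of these results should be kept in mind. Unlike the relay in mdiQKD, the receiver must sit in a shielded laboratory, so back-reflections that reveal the phases have to be blocked. An abort forfeits the seed. The proof covers one run of arbitrary length, and a receiver that keeps its memory could leak an old key during a later run, as in device-independent QKD [32]. The upper bound does not cover protocols that keep their clicks or Bob's private settings secret [17,18]. It also lets the receiver delay its report until the end of the run, which our model permits.

In practice, the required block sizes are small. Take $d=2^{16}$, $n=1.1\times10^5$, $k=1000$, $p=16$ and $t=35$. Bob announces his first $k$ clicks, and Alice sends a 60-symbol Reed–Solomon syndrome, with which he corrects up to 30 errors or aborts. At $\eta=1\%$ and $Q=1.5\%$, one expects 1100 clicks, and 15 errors among those kept. Using $\sum_{i\le b}\binom ai\le(ea/b)^b$, we find $\log\binom nk\le8225$, $\lambda\le9185$ and $\log V\le676$, while $\log Z=20$. Equation (13) then gives 2200 net bits with $\varepsilon<10^{-10}$, and a seed of about $10^6$ bits is regenerated.

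Occasional multi-photon emissions can also be included. Suppose that all photons of a pulse occupy the mode (1), and that the photon numbers are classical variables independent of the seed and symbols. Condition on these numbers, and suppose that there are at most $\kappa$ surplus photons in total. Each surplus photon satisfies $|\phi\rangle\langle\phi|\le d\,(\mathbb 1/d)$. Hence $\rho_{s,T,x}$ is at most $d^\kappa$ times the corresponding state in an attack on the ideal source. In that attack, Eve supplies maximally mixed surplus photons herself and discards the photon in each empty round. Using its marginal as $\tau$, the bound on $\Gamma$ grows by a factor $d^{\kappa\alpha}$. It suffices to reduce $\ell$ by $2p\kappa m/(p-1)$ and to add to $\varepsilon$ the probability of exceeding $\kappa$.

The real difficulty is the number of modes. The example needs an interferometer far beyond those used in QKD today, and dark-count probabilities of about $2\times10^{-9}$ per mode. Counted per mode instead of per photon, the optimal noiseless rate is $\Theta(\eta^2)$. Indeed, Eq. (16) gives $R/d\le\eta^2(\log e)/e$, and Eq. (15) attains this order. Where a second trusted source is available, mdiQKD and twin-field QKD remain much faster.

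In summary, single-photon interference suffices for composable QKD with a wholly untrusted receiver, at any loss and any error rate below one. The receiver's freedom to choose its clicks costs $h(\eta)$ bits per round, up to a constant per detection. It remains open whether concealing the clicks can beat Eq. (16), and whether weak coherent pulses can reach the same rate.
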